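\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\K{\mathrm{K}}
\def\Ha{\mathrm{H}}
\def\GIT{\mathrm{GIT}}
\def\ord{\mathrm{ord}}
\newcommand{\MK}{\M^{\K}}
\newcommand{\MH}{\M^{\Ha}}
\newcommand{\MG}{\M^{\GIT}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
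\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Compactifications of moduli of weighted points]{Kirwan and toroidal compactifications of moduli spaces of weighted points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek, Kond\=o and Maeda compared the Kirwan blow-up of the moduli space of 12 unordered points on $\P^1$ with its toroidal compactification, a finite quotient of a Hassett space. We compare the Kirwan blow-up with the Hassett quotient for every even number $n\geq 6$ of points. The two spaces are never $K$-equivalent, never derived equivalent (as stacks or as varieties), and never homotopy equivalent, although their Betti numbers agree. For arbitrary weights and partial orderings of the points, we show that they are homeomorphic only if they are naturally isomorphic, and we give a combinatorial criterion for this. For all Deligne-Mostow varieties, the same criterion decides $K$-equivalence and derived equivalence.
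\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Compactifications of moduli spaces of points on $\P^1$}
Let $n\geq 5$ and $d=n-3$. Fix rational weights $0<w_i<1$ with $w_1+\dots+w_n=2$, and a partition of $\{1,\dots,n\}$ into \emph{blocks} $S_\nu$ on each of which $w$ is constant. Let $\Sigma$ be the group of permutations preserving every block. The GIT moduli spaces of ordered and of partially ordered points are
\[\MG_{\ord}=(\P^1)^n\git_w\SL_2(\C),\qquad \MG=\MG_{\ord}/\Sigma=\Bigl(\prod_\nu\P^{|S_\nu|}\Bigr)\git_w\SL_2(\C).\]
Each has finitely many strictly semistable points, called \emph{cusps}. Kirwan's construction \cite{Kir85}, applied to $(\P^1)^n$ and to $\prod_\nu\P^{|S_\nu|}$, gives blow-ups $\MK_{\ord}$ and $\MK$ centered at the cusps. We thus have two modifications of $\MG$ with finite quotient singularities, related by a natural birational map
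\[g:\MK\dashrightarrow \MH:=\MK_{\ord}/\Sigma .\]

Two families are of particular interest. The first is the \emph{unordered case}, in which $n$ is even and there is a single block. By Kiem and Moon \cite[Theorem 1.1]{KM11}, $\MH$ is then the quotient by the symmetric group of Hassett's space \cite{Has03} with weights $2/n+\epsilon$. Hulek, Kond\=o and Maeda asked the following.

\begin{que}[{\cite[Question 1.2]{HKM}}]\label{que:HKM}
In the unordered case, are $\MK$ and $\MH$ the same blow-up of $\MG$?
\end{que}

The second family consists of the \emph{Deligne-Mostow pairs} $(w,S)$, in the terminology of \cite{HM25b}. Here all blocks other than $S$ are singletons, Mostow's condition $\Sigma$INT holds for $S$, and the monodromy group is arithmetic and not cocompact. The weights are listed in \cite[Tables 2, 3]{GKS21}. For such a pair $\MG$ is the Baily-Borel compactification of a ball quotient \cite{DM86,Mos86}, and $\MH$ is its toroidal compactification; see \cite[Theorem 1.1, Remark 2.11]{GKS21} and \cite[Section 2]{HM25b}. The two families meet for $n=6,8,12$.

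\subsection{Main results}
The main theorem of \cite{HKM} concerns 12 unordered points. It states that neither $g$ nor $g^{-1}$ is a morphism, that $\MK$ is not semi-toroidal, and that $\MK$ and $\MH$ are not $K$-equivalent. Our first result answers Question \ref{que:HKM} for all $n$, in a stronger form.

\begin{thm}[Proposition \ref{prop:lift}, Theorems \ref{thm:Keven}, \ref{thm:D}, \ref{thm:coh}]\label{main:even}
In the unordered case, the following holds for every even $n\geq 6$.
\begin{enumerate}
\item Neither $g$ nor $g^{-1}$ is a morphism.
\item We have $(-K_{\MK})^d>(-K_{\MH})^d$. Hence $\MK$ and $\MH$ are not $K$-equivalent.
\item $\MK$ and $\MH$ are neither stacky $D$-equivalent nor $D$-equivalent.
\item $\MK$ and $\MH$ have the same Betti numbers, but their rational cohomology rings are not isomorphic. Hence they are not homotopy equivalent. For $n\geq 10$ their complex cohomology algebras are not isomorphic either.
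\end{enumerate}
\end{thm}

Part (4) and the non-stacky statement in (3) are new already for $n=12$. The latter answers a question posed in \cite[Subsection 6.2]{HKM}.

For general weights, write $w(I)=\sum_{i\in I}w_i$ and consider the condition
\begin{itemize}
\item[(N)] every subset $I$ with $w(I)=1$ and $|I|\geq 3$ meets each block in at most one element.
\end{itemize}

\begin{thm}[Propositions \ref{prop:lift}, \ref{prop:logK}, Theorem \ref{thm:homeo}]\label{main:all}
For arbitrary weights and blocks, the following are equivalent.
\begin{enumerate}
\item Condition $(\mathrm N)$ holds.
\item The map $g$ is an isomorphism.
\item One of $g$ and $g^{-1}$ is a morphism.
\item $\MK$ and $\MH$ are log $K$-equivalent for the boundaries of Subsection \ref{subsec:concepts}.
\item $\MK$ and $\MH$ are isomorphic as abstract varieties.
\item $\MK$ and $\MH$ are homeomorphic in the classical topology.
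\end{enumerate}
\end{thm}

Hulek and Maeda left open the question of $K$-equivalence for general Deligne-Mostow pairs \cite[Subsection 1.2]{HM25b}. We answer it.

\begin{thm}[Proposition \ref{prop:lift}, Theorems \ref{thm:KDM}, \ref{thm:D}]\label{main:DM}
For every Deligne-Mostow pair, each of the following is equivalent to $(\mathrm N)$.
\begin{enumerate}
\item $\MK$ is a semi-toroidal compactification.
\item $\MK$ is $K$-equivalent to the toroidal compactification.
\item $\MK$ is stacky $D$-equivalent to the toroidal compactification.
\item $\MK$ is $D$-equivalent to the toroidal compactification.
\end{enumerate}
\end{thm}

Outside the two families we do not decide $K$- and $D$-equivalence; see Question \ref{que:open}.

\subsection{Relation to previous work}
Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CMGHL} distinguished the Kirwan and toroidal compactifications of the moduli space of cubic surfaces by means of Luna slices and the top self-intersection of the canonical class. This strategy was applied to 8 points in \cite{HM25a} and to 12 points in \cite{HKM}. We use the same two tools. The difference is that we realize both spaces as toric blow-ups of one slice, so that the intersection numbers can be compared exactly and no automorphic forms are needed. That the Hassett quotient should be a weighted blow-up was suggested by Hassett; see \cite[Subsection 1.1]{HKM}. Our proofs do not use the computations of \cite{HKM}, and some of our intermediate values differ from theirs (Remark \ref{rem:12}).

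For Deligne-Mostow pairs, conditions (2)--(4) of Theorem \ref{main:all} and semi-toroidality were studied in \cite{HM25b}. The criterion $(\mathrm T)$ given there excludes only the subsets $I$ with $w(I)=1$ and $|I\cap S|\geq 3$. We recover the negative results of that paper. However, $(\mathrm T)$ does not suffice for $g$ to be an isomorphism: subsets with $|I\cap S|=2<|I|$ must be excluded too. Example \ref{ex:surface} shows this for a surface.

\subsection{Basic concepts}\label{subsec:concepts}
We work over $\C$. Two projective varieties, or pairs, are (\emph{log}) \emph{$K$-equivalent} if their (log) canonical divisors have $\Q$-linearly equivalent pullbacks to some common birational model. The top self-intersection numbers of these divisors then agree.

Let $D_{ij}\subset\MG_{\ord}$ be the locus where the points $i$ and $j$ coincide. Define a $\Q$-divisor $B$ on $\MG$ by requiring that $K_{\MG}+B$ pull back to
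\[K_{\MG_{\ord}}+\sum_{i<j,\ w_i+w_j<1}(w_i+w_j)D_{ij}.\]
For a Deligne-Mostow pair, $B$ is the branch divisor of the uniformization with its standard coefficients, since the cone angle along $D_{ij}$ is $2\pi(1-w_i-w_j)$ \cite{Thu98}. The boundaries $B^{\K}$ on $\MK$ and $B^{\Ha}$ on $\MH$ are the strict transform of $B$ plus the reduced exceptional divisor.

Varieties $X$ and $Y$ are \emph{$D$-equivalent} if there is a $\C$-linear exact equivalence between their bounded derived categories of coherent sheaves. If they have finite quotient singularities, they are \emph{stacky $D$-equivalent} if the same holds for the associated smooth stacks of \cite{Kaw04}. Isomorphisms of cohomology rings are understood to be graded.

\subsection{Organization of the paper}
Section \ref{sec:prelim} describes both blow-ups near a cusp. Theorem \ref{main:all} is proved in Section \ref{sec:iso}. Section \ref{sec:K} treats $K$-equivalence and Section \ref{sec:D} derived categories. The cohomology rings are compared in Section \ref{sec:coh}.

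\section{Preliminaries}\label{sec:prelim}
\subsection{The type of a cusp}
A cusp $c$ of $\MG$ is represented by a decomposition $\{1,\dots,n\}=I\sqcup J$ with $w(I)=w(J)=1$, the points of $I$ lying at $0$ and those of $J$ at $\infty$. Put $k_\nu=|I\cap S_\nu|$. Let $P=(p_1,\dots,p_r)$ be obtained by concatenating the lists $(1,2,\dots,k_\nu)$, deleting one entry $1$, and sorting. Define $Q=(q_1,\dots,q_s)$ from $J$ in the same way. Then
\[r=|I|-1\geq1,\qquad s=|J|-1\geq 1,\qquad r+s=d+1.\]
The unordered pair $(P|Q)$ is the \emph{type} of $c$. We abbreviate $((1,2)|(1,1,2))$ to $(12|112)$, and so on. The sum of the entries of a vector $u$ is denoted by $|u|$.

We call $c$ \emph{regular} if $P$ and $Q$ are both constant, and \emph{irregular} otherwise. A constant $P$ is $(1,\dots,1)$ or $(2)$. A non-constant $P$ contains $2$ and at least one of $1$ and $3$. It follows from the definition of $P$ that (N) holds if and only if all cusps are regular.

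We call $c$ \emph{symmetric} if $k_\nu=|S_\nu|/2$ for all $\nu$. In that case $P=Q$, and there is at most one such cusp. In the unordered case with $n=2m$, the only cusp is symmetric and $P=Q=(2,3,\dots,m)$.

\subsection{The two blow-ups in the Luna slice}
Let $\T=\C^\times$ act on $N=\C^r\times\C^s$, with coordinates $(a,b)$, by the weights $(P,-Q)$. The quotient $N\git\T$ is toric. Its lattice is $\Z^{r+s}/\Z(P,-Q)$, and its cone is the image of the positive orthant. The facets of the cone are obtained by omitting one of the first $r$ and one of the last $s$ basis vectors.

For $u\in\Z_{\geq0}^r$ and $v\in\Z_{>0}^s$, the image of $(u,v)$ lies in the interior of the cone. The star subdivision at this vector is the blow-up defined by the filtration of $\C[a,b]^{\T}$ by the weights $(u,v)$. It is the geometric quotient
\begin{equation}\label{eq:Y}
\begin{gathered}
Y(u,v)=\bigl((\C^r\setminus0)\times(\C^s\setminus0)\times\C\bigr)/(\C^\times)^2,\\
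(\lambda,t)\cdot(a_i,b_j,e)=(\lambda^{u_i}t^{p_i}a_i,\ \lambda^{v_j}t^{-q_j}b_j,\ \lambda^{-1}e),
\end{gathered}
\end{equation}
with irreducible exceptional divisor $\{e=0\}$. Its torus fixed points are the points $x_{ij}$ at which only $a_i$ and $b_j$ are non-zero. We set
\[Y^{\K}=Y((1,\dots,1),(1,\dots,1)),\qquad Y^{\Ha}=Y(P,Q)=Y(0,Q).\]
The last equality holds because $(P,Q)-(P,-Q)=2(0,Q)$. If $P=Q$, the involution $\iota(a,b)=(b,a)$ acts on both varieties.

\begin{lem}\label{lem:slice}
\'Etale locally at a non-symmetric cusp, the diagram $\MK\to\MG\leftarrow\MH$ is isomorphic to $Y^{\K}\to N\git\T\leftarrow Y^{\Ha}$. At a symmetric cusp it is isomorphic to the quotient of this diagram by $\iota$.
\end{lem}

\begin{proof}
We let $G=\PGL_2(\C)$ act. Use the coordinate $z$ for the points in $I$ and $1/z$ for those in $J$. This gives a chart $\C^I\times\C^J$ of $(\P^1)^n$, on whose factors the stabilizer $\T$ of the origin acts with weights $1$ and $-1$. The tangent space of the orbit of the origin is spanned by the constant vectors in the two factors. Hence the product $V_I\times V_J$ of the subspaces with coordinate sum zero is a slice.

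The stabilizer of the origin in $\Sigma$ is a product $\Sigma_I\times\Sigma_J$ of reflection groups on $V_I$ and $V_J$, whose basic invariants have degrees $P$ and $Q$. Thus $(V_I\times V_J)/(\Sigma_I\times\Sigma_J)=N$. The map
\[(\C^I\times\C^J)/(\Sigma_I\times\Sigma_J)=\C^2\times N\longrightarrow\prod_\nu\P^{|S_\nu|}\]
is \'etale at the origin, and $\C^2$ accounts for the tangent space of the orbit. So $N$ is a slice for $\prod_\nu\P^{|S_\nu|}$. Here the stabilizer in $G$ is $\T$, unless $c$ is symmetric. In that case it is generated by $\T$ and $z\mapsto1/z$, which acts as $\iota$.

By Luna's theorem \cite{Lun73}, the GIT quotients and their Kirwan blow-ups can be computed on these slices. The Kirwan blow-up becomes $\Proj\bigoplus_k(\mathfrak m^k)^{R}$, where $\mathfrak m$ is the ideal of the origin of the slice and $R$ is the stabilizer. For $\MK$ this is the blow-up for the filtration in which all $a_i,b_j$ have weight $1$. For $\MH$ we take the $(\Sigma_I\times\Sigma_J)$-invariants of the degree filtration of $\C[V_I\times V_J]^{\T}$, which is the filtration by the weights $(P,Q)$. In both cases we further divide by $\iota$ if $c$ is symmetric.
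\end{proof}

We denote the exceptional divisors over $c$ by $\Delta_c\subset\MK$ and $T_c\subset\MH$.

\subsection{Local groups}
A finite quotient singularity $x$ can be written as $\C^d/\pi_x$ with $\pi_x$ free of pseudo-reflections. The \emph{local group} $\pi_x$ is the local fundamental group of the smooth locus \cite{Pri67}. In the next lemma we present $Y^{\Ha}$ as $Y(0,Q)$.

\begin{lem}\label{lem:groups}
Let $(P|Q)$ be the type of an irregular cusp.
\begin{enumerate}
\item If $P,Q\neq(2)$, then the actions \eqref{eq:Y} defining $Y^{\K}$ and $Y^{\Ha}$ are free in codimension one. The local group of $x_{ij}$ is $\Z/(p_i+q_j)$ on $Y^{\K}$, and $\Z/p_i\times\Z/q_j$ on $Y^{\Ha}$.
\item If $P=(2)$, then the local group of $x_{1j}$ is cyclic, of order $(q_j+2)/\epsilon_j$ on $Y^{\K}$ and of order $q_j/\epsilon_j$ on $Y^{\Ha}$. Here $\epsilon_j=2$ if $q_j$ is even and $Q$ has exactly one odd entry, and $\epsilon_j=1$ otherwise.
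\item If the cusp is symmetric and $r\geq3$, then $\iota$ fixes no divisor of $Y^{\K}$ or $Y^{\Ha}$ pointwise. For $i\neq j$ the image of $x_{ij}$ in the quotient has the local group given in (1). The local group of the image of $x_{ii}$ has order $4p_i$ on $Y^{\K}/\iota$, and $2p_i^2$ on $Y^{\Ha}/\iota$.
\item If the cusp is symmetric and $r=2$, then it is a smooth point of $\MG$, and $P$ is $(1,2)$ or $(2,3)$. Locally, $\MK$ and $\MH$ are the weighted blow-ups with weights $(2,2,p_1+p_2)$ and $(p_1,p_2,p_1p_2)$. These weights are the orders of the local groups at the three torus fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $x_{ij}$ in $(\C^\times)^2$ is $\{t^{p_i+q_j}=1,\ \lambda=t^{q_j}\}$ for $Y^{\K}$, and $\{t^{p_i}=(\lambda/t)^{q_j}=1\}$ for $Y^{\Ha}$. The local group is its quotient by the subgroup generated by pseudo-reflections. These are the elements fixing a coordinate divisor through $x_{ij}$ pointwise. For $Y^{\K}$ no such element fixes $\{e=0\}$, because $P$ or $Q$ has two entries differing by $1$.

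(1) We have $\gcd P=\gcd Q=1$, so no non-trivial element fixes $\{e=0\}$ for $Y^{\Ha}$ either. An element fixing $\{a_i=0\}$ has $\lambda=1$ and $t^{q_j}=1$ for all $j$, so it is trivial. The divisors $\{b_j=0\}$ are treated in the same way.

(2) Here $Q$ is non-constant and $\{a_1=0\}$ is empty. A non-trivial element fixing $\{b_l=0\}$ must be $(1,-1)$, and this occurs exactly when $q_l$ is the only odd entry of $Q$. For $Y^{\Ha}$ there is in addition the reflection $(-1,-1)$ in $\{e=0\}$. The claim follows.

(3) The involution moves $x_{12}$, so it does not fix the exceptional divisor pointwise. Outside this divisor its fixed locus is the image of $\{a=b\}$, which has dimension $r\leq 2r-3=d-2$. So the quotient map is \'etale in codimension one. It doubles the order of the local group at a fixed point and preserves the local group elsewhere.

(4) The ring $\C[a,b]^{\T}$ is generated by $a_1b_1$, $a_2b_2$, $a_1^{p_2}b_2^{p_1}$ and $a_2^{p_1}b_1^{p_2}$. The product of the last two is a monomial in the first two. Hence the $\iota$-invariants form a polynomial ring in
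\[a_1b_1,\qquad a_2b_2,\qquad a_1^{p_2}b_2^{p_1}+a_2^{p_1}b_1^{p_2}.\]
These generators are homogeneous for both gradings, with the stated weights. Each triple of weights has greatest common divisor $1$, so the cyclic groups of the standard charts contain no pseudo-reflections.
\end{proof}

\section{Natural isomorphisms, log $K$-equivalence and homeomorphisms}\label{sec:iso}
In Theorem \ref{main:all}, condition (2) clearly implies (3)--(6), and (5) implies (6). The theorem therefore follows from the three results of this section.

\subsection{Lifting the identity}

\begin{prop}\label{prop:lift}
If $(\mathrm N)$ holds, then $g$ is an isomorphism. Otherwise neither $g$ nor $g^{-1}$ is a morphism. For a Deligne-Mostow pair, $\MK$ is semi-toroidal if and only if $(\mathrm N)$ holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}, the divisors $\Delta_c$ and $T_c$ define the same valuation if and only if $(1,\dots,1)$ and $(0,Q)$ span the same ray modulo $(P,-Q)$. This happens exactly when $P$ and $Q$ are constant, and then $Y^{\K}=Y^{\Ha}$. This proves the first claim.

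If $g$ is a morphism, then the strict transform of $T_c$ is a divisor of $\MK$ lying over $c$, and hence is $\Delta_c$. So every cusp is regular. The same reasoning applies to $g^{-1}$.

Finally, a normal compactification of a ball quotient is semi-toroidal if and only if the morphism from the toroidal to the Baily-Borel compactification factors through it; see \cite[Theorem 5.14]{AE23} and the proof of \cite[Theorem 3.24]{AEH24}. For $\MK$ this means that $g^{-1}$ is a morphism.
\end{proof}

\begin{ex}\label{ex:surface}
Take $4w=(2,2,2,1,1)$ and $S=\{4,5\}$. This Deligne-Mostow pair satisfies condition $(\mathrm T)$ of \cite{HM25b}. It has three cusps, all of type $(1|12)$. They are smooth points of $\MG$, with local coordinates $a_1b_1$ and $a_1^2b_2$. The Kirwan blow-up has weights $(2,3)$, while the toroidal blow-up has weights $(1,2)$. Thus $g$ is not an isomorphism.

The argument in \cite[Section 2]{HM25b} treats the discriminant in the slice as a normal crossing divisor when $(\mathrm T)$ holds. In this example, however, it contains the two tangent branches $b_2=0$ and $b_2=b_1^2$, where $b_1=z_3-(z_4+z_5)/2$ and $b_2=(z_4-z_5)^2/4$.
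\end{ex}

\subsection{Failure of log $K$-equivalence}

\begin{prop}\label{prop:logK}
If $(\mathrm N)$ fails, then $(K_{\MK}+B^{\K})^d\neq(K_{\MH}+B^{\Ha})^d$.
\end{prop}

\begin{proof}
Over a cusp, $\MK_{\ord}$ is modeled on the total space of $\OO(-1,-1)$ over $\P(V_I)\times\P(V_J)$. The strict transform of $\sum(w_i+w_j)D_{ij}$ is pulled back from weighted braid arrangements on the two factors.

If $r\geq2$, the arrangement on $\P(V_I)=\P^{r-1}$ has degree $(|I|-1)w(I)=r$, so it is anticanonical. For $I'\subsetneq I$ with $|I'|\geq2$, the hyperplanes containing the flat where the points of $I'$ coincide have total coefficient $(|I'|-1)w(I')$. This is less than the codimension $|I'|-1$. By addition the same inequality holds for all flats, so the arrangement is klt. The same is true for $J$.

It follows that, with coefficient $1$ on the zero section, the blow-up is log crepant and the resulting pair is plt near the zero section. Hence the zero section has log discrepancy $0$, and every other divisor over the cusp has positive log discrepancy. Under the quotient by $\Sigma$, log discrepancies are divided by ramification indices \cite[proof of Proposition 5.20]{KM98}. Writing $L$ for the pullbacks of $K_{\MG}+B$, we obtain
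\[K_{\MH}+B^{\Ha}=L,\qquad K_{\MK}+B^{\K}=L+\sum_{c\text{ irregular}}\alpha_c\Delta_c,\qquad \alpha_c>0.\]
The top self-intersections differ by $\sum\alpha_c^d\Delta_c^d$. Since $-\Delta_c$ is ample on $\Delta_c$, each term is non-zero of sign $(-1)^{d-1}$.
\end{proof}

\subsection{The homeomorphism type}

\begin{thm}\label{thm:homeo}
If $(\mathrm N)$ fails, then $\MK$ and $\MH$ are not homeomorphic.
\end{thm}

\begin{proof}
Let $M$ be one of the two spaces. We first check that its local groups are topological invariants. On the exceptional divisors they are solvable, by Lemma \ref{lem:slice}. Elsewhere they are quotients of finite subgroups of $\PGL_2(\C)$, so they are solvable or isomorphic to $A_5$.

At a general point of a component of the singular locus, $M$ has the form $\C^{d-k}\times\C^k/\pi$ with $k\geq 2$, where $\pi\neq1$ acts freely on $\C^k\setminus0$. The group $A_5$ has no such representation, since it contains $(\Z/2)^2$. Thus $\pi$ has non-trivial abelianization, which appears as torsion in the local homology. Consequently the smooth locus is the largest open subset of $M$ that is a topological manifold. A homeomorphism therefore preserves the smooth locus and the groups $\pi_x$.

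The set of points with a given local group is locally closed. For a function $\phi$ on isomorphism classes of finite groups, we obtain a homeomorphism invariant
\[e_\phi(M)=\sum_{\pi}\phi(\pi)\,\chi_c(\{x\in M\mid\pi_x\cong\pi\}).\]
Only the exceptional divisors over irregular cusps contribute to $e_\phi(\MK)-e_\phi(\MH)$.

The contribution of such a divisor is the sum of $\phi(\pi_x)$ over the points listed in Lemma \ref{lem:groups}. Indeed, these are the fixed points on the divisor of a torus acting on the local model, and a variety with a torus action has the Euler characteristic of its fixed locus. In case (3) we use the torus $(a_i,b_i)\mapsto(\tau_ia_i,\tau_ib_i)$, which commutes with $\iota$. It has no fixed points besides the $x_{ij}$. For if $a_ia_kb_j\neq0$ with $i\neq k$, it rescales non-trivially the rational function $a_i^{p_k+p_j}a_k^{-p_i-p_j}b_j^{p_i-p_k}$ on $Y^{\K}$, and the function $a_i^{p_k}a_k^{-p_i}$ on $Y^{\Ha}$. The same holds with $a$ and $b$ exchanged.

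It remains to choose $\phi$. We distinguish four cases.

\emph{There is an irregular symmetric cusp, and its list $P$ contains $1$.} Let $\phi(\pi)=1$ if $|\pi|\leq2$, and $\phi(\pi)=0$ otherwise. In Lemma \ref{lem:groups} (1)--(3), if a point has a local group of order at most $2$ on $\MK$, then so does the corresponding point on $\MH$. In case (3), the point $x_{11}$ has order $4$ on $\MK$ and order $2$ on $\MH$. In case (4), the orders are $(2,2,3)$ and $(1,2,2)$. Hence $e_\phi(\MK)<e_\phi(\MH)$.

\emph{There is an irregular symmetric cusp, and $P$ does not contain $1$.} Then we are in the unordered case, with $n=2m$ and a single cusp. The order $2m^2$ (for $m\geq4$) or $6$ (for $m=3$) occurs among the listed points of $\MH$, but not among those of $\MK$. Take for $\phi$ the indicator function of this order.

\emph{No irregular cusp is symmetric, and $P$ and $Q$ are both non-constant for some cusp.} Let $\phi$ be the indicator function of the non-cyclic groups. All listed local groups on $\MK$ are cyclic, whereas $(\Z/2)^2$ occurs on $\MH$.

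\emph{No irregular cusp is symmetric, and each has a constant side}, say $P$. Let $\phi(\pi)=|\pi|$. The orders on $\MK$ and $\MH$ are $q_j+1$ and $q_j$, or $(q_j+2)/\epsilon_j$ and $q_j/\epsilon_j$. Hence $e_\phi(\MK)>e_\phi(\MH)$.
\end{proof}

\section{Intersection numbers and the failure of $K$-equivalence}\label{sec:K}
\subsection{The contribution of a cusp}
For a type $(P|Q)$ put $\delta=|P|-|Q|$ and
\begin{equation}\label{eq:R}
R(u,v)=\sum_{z_0\leq0}\Res_{z=z_0}\frac{(|u|+|v|-1+\delta z)^d}{\prod_i(u_i+p_iz)\prod_j(v_j-q_jz)} .
\end{equation}
Let $R^{\K}$ and $R^{\Ha}$ be the values at $(u,v)=(1,\dots,1)$ and $(u,v)=(0,Q)$, and set
\[\kappa(P|Q)=R^{\Ha}-R^{\K}.\]
The substitutions $z=-1/x$ and $z=\zeta/(1+\zeta)$ give
\begin{align}
R^{\K}&=\sum_{x_0>0}\Res_{x=x_0}\frac{(xd-\delta)^d}{x\prod_i(x-p_i)\prod_j(x+q_j)},\label{eq:RK}\\
R^{\Ha}&=\frac1{\prod_i p_i\prod_j q_j}\sum_{k=0}^{r-1}(-1)^{r-1-k}\binom dk(|P|-1)^k(|Q|-1)^{d-k}.\label{eq:RH}
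\end{align}
In general $\MG$ is not $\Q$-Gorenstein at a cusp, so we compare the two spaces by localization instead of by discrepancies.

\begin{prop}\label{prop:kappa}
We have $(-K_{\MK})^d-(-K_{\MH})^d=\sum_c\kappa_c$, where $c$ runs over the irregular cusps and $\kappa_c$ depends only on the local model at $c$. Moreover:
\begin{enumerate}
\item $\kappa_c=\kappa(P|Q)$ if $c$ is not symmetric and $P,Q\neq(2)$;
\item $\kappa_c=\frac12\kappa(P|P)$ if $c$ is symmetric and $r\geq3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_1,D_2$ be the pullbacks of compatible anticanonical divisors to the normalized graph of $g$. Then $D_1-D_2$ is supported over the irregular cusps, and
\[D_1^d-D_2^d=(D_1-D_2)\cdot\sum_{k=0}^{d-1}D_1^kD_2^{d-1-k}.\]
This is a sum of intersection numbers on the fibers over these cusps, and each depends only on the local model. The local term doubles when we pass to double covers that are \'etale in codimension one. By Lemma \ref{lem:groups} (3), it thus suffices to compute it for $Y^{\K}$ and $Y^{\Ha}$ with $P,Q\neq(2)$.

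Complete the fans of $Y^{\K}$ and $Y^{\Ha}$ by the same simplicial cones. We compute $(-K)^d$ on both completions by the localization formula for simplicial toric varieties \cite[Chapters 12, 13]{CLS11}. The added fixed points contribute equally to both, so we need only the contributions of the $x_{ij}$.

The equivariant classes of the coordinate divisors of \eqref{eq:Y} are
\[A_i=u_i\eta+p_it+\xi_i,\qquad B_j=v_j\eta-q_jt+\xi'_j,\qquad-\eta.\]
Here $\eta$ and $t$ now denote the classes of the two basic characters of $(\C^\times)^2$, and $\xi_i,\xi_j'$ are the parameters of the torus rescaling $a$ and $b$, to which we give general values. By Lemma \ref{lem:groups} (1), the anticanonical class is $C=\sum A_i+\sum B_j-\eta$. The contribution of $x_{ij}$ is
\[c_{ij}=\frac{C^d}{(u_iq_j+v_jp_i)(-\eta)\prod_{k\neq i}A_k\prod_{l\neq j}B_l}\bigg|_{A_i=B_j=0}.\]

Regard $\eta$ and $t$ as complex variables, and consider the rational function
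\[F(\eta)=\sum_i\Res_{t:\,A_i=0}\frac{C^d}{\prod_k A_k\prod_l B_l}.\]
It is given by a contour integral in $t$ as long as no zero of an $A_i$ meets a zero of a $B_j$. So its poles lie among the values $\eta_{ij}$ determined by $A_i=B_j=0$, which are distinct and non-zero. Along $A_i=0$, the derivative of $B_j$ with respect to $\eta$ is $(u_iq_j+v_jp_i)/p_i$. Hence $F(\eta)/\eta$ has residue $-c_{ij}$ at $\eta_{ij}$. The substitution $t=\eta z$ shows that $F(\eta)\to R(u,v)$ as $\eta\to\infty$. The residue theorem now gives
\[\sum_{i,j}c_{ij}=F(0)-R(u,v).\]
Since $F(0)$ does not depend on $(u,v)$, the local term is $R^{\Ha}-R^{\K}$.
\end{proof}

\subsection{Unordered points}

\begin{thm}\label{thm:Keven}
In the unordered case, $(-K_{\MK})^d>(-K_{\MH})^d$ for all $n=2m\geq6$.
\end{thm}

\begin{proof}
We write $\Delta$ and $T$ for the exceptional divisors. If $m=3$, then by Lemma \ref{lem:groups} (4) we blow up a smooth point with weights $(2,2,5)$ and $(2,3,6)$. The discrepancies are $8$ and $10$, and
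\begin{equation}\label{eq:six}
\Delta^3=\tfrac1{20},\qquad T^3=\tfrac1{36}.
\end{equation}
The difference in question is $10^3/36-8^3/20=98/45$.

Let $m\geq4$. Then $P=Q=(2,\dots,m)$, $r=m-1$, $d=2r-1$ and $\delta=0$. By Proposition \ref{prop:kappa} we must show $R^{\K}<R^{\Ha}$. Let $\gamma=(m!)^{1/r}$ be the geometric mean of $P$. Formula \eqref{eq:R} gives
\[R^{\Ha}=\binom{2r-2}{r-1}\frac{(|P|-1)^d}{\gamma^{d+1}},\qquad
R^{\K}=d^dJ_m,\quad\text{where}\quad J_m=\frac1{2\pi}\int_{\R}\frac{\mathrm dt}{\prod_{j=2}^m(1+j^2t^2)}.\]
By H\"older's inequality $\prod_j(1+j^2t^2)\geq(1+\gamma^2t^2)^r$. Therefore
\[J_m\leq\frac1{2\pi\gamma}\int_\R\frac{\mathrm dt}{(1+t^2)^r}=\frac1{2^d\gamma}\binom{2r-2}{r-1},
\qquad\text{and so}\qquad
\frac{R^{\K}}{R^{\Ha}}\leq\left(\frac{\gamma d}{2(|P|-1)}\right)^d.\]
The arithmetic mean of $P$ is $(m+2)/2$. Hence
\[\gamma d<\tfrac12(m+2)(2m-3)=m^2+\tfrac m2-3<m^2+m-4=2(|P|-1).\qedhere\]
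\end{proof}

Let us record the self-intersections for $m\geq4$. Since $\delta=0$, the cusp is $\Q$-Gorenstein. The discrepancy $|u|+|v|-1$ equals $d$ for $\Delta$ and $|P|-1$ for $T$. The exceptional divisor of $Y^{\Ha}$ is a product of two weighted projective spaces with weights $P$, with normal bundle $\OO(-1,-1)$. This gives $T^d$, and Proposition \ref{prop:kappa} (2) then gives $\Delta^d$:
\begin{equation}\label{eq:self}
T^d=\frac1{2(m!)^2}\binom{2m-4}{m-2},\qquad\Delta^d=\frac12J_m.
\end{equation}

\begin{rem}\label{rem:12}
For $n=12$ the discrepancies are $9$ and $19$, and $\Delta^9=5507/332640$, $T^9=7/103680$. The divisor $B$ is $\frac23$ times the discriminant. The value of $T^9$ agrees with \cite[Section 4]{HKM}. There, however, the discrepancy of $T$ is given as $16$, the boundary coefficient as $\frac56$, and the denominator of $\Delta^9$ is said to be prime to $3$. Theorem \ref{thm:Keven} confirms the conclusion on $K$-equivalence reached there.
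\end{rem}

\subsection{Deligne-Mostow varieties}

\begin{thm}\label{thm:KDM}
If a Deligne-Mostow pair does not satisfy $(\mathrm N)$, then $K_{\MK}^d\neq K_{\MH}^d$.
\end{thm}

\begin{proof}
A symmetric cusp occurs only if $S=\{1,\dots,n\}$, and this case is covered by Theorem \ref{thm:Keven}. So assume there is none. If $P=(2)$ for some cusp, then the weight on $S$ is $\frac12$, and (N) holds. Hence Proposition \ref{prop:kappa} (1) applies to every irregular cusp.

By \cite[Tables 2, 3]{GKS21}, either $4w$ or $6w$ is integral. If the weight $\frac16$ occurs at least twice, then $\Sigma$INT forces $S$ to be the set of all points of that weight, because $(1-\frac16-\frac16)^{-1}\notin\Z$. Going through the partitions of $4$ and $6$, we find that $P$ and $Q$ both belong to one of the following lists:
\[\begin{array}{ll}
4w\text{ integral:}&1,\ 11,\ 111,\ 12,\ 112,\ 123,\ 234;\\
6w\text{ integral, $\frac16$ occurs at least twice:}&1,\ 11,\ 12,\ 112,\ 123,\ 1234,\ 23456;\\
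6w\text{ integral, $\frac16$ occurs at most once:}&1,\ 11,\ 12,\ 23.
\end{array}\]
Discard the regular types and the types $(23|23)$, $(234|234)$, $(23456|23456)$, which belong to symmetric cusps. There remain 36 types. Their values $\kappa$, obtained from \eqref{eq:RK} and \eqref{eq:RH}, are shown in Table \ref{tab:kappa}. For instance, for $(12|123)$ we have $d=4$, $\delta=-3$ and
\[\kappa=\frac{4\cdot2\cdot5^3-5^4}{12}-\left(\frac{11^4}{120}-\frac{7^4}{24}\right)=\frac{557}{60}.\]

\begin{table}[ht]
\small
\[\begin{array}{lr|lr||lr|lr}
\text{type}&\kappa&\text{type}&\kappa&\text{type}&\kappa&\text{type}&\kappa\\\hline
1|12&-0.67&11|123&-6.61&12|23&0.28&123|234&179.66\\
1|23&-0.33&11|234&-5.10&1|1234&35.37&11|23456&251.69\\
1|112&-4.50&12|111&-19.85&12|123&9.28&12|23456&2450.12\\
1|123&-0.50&12|112&-5.29&12|234&6.60&112|1234&2858.09\\
1|234&-0.85&111|112&-229.50&1|23456&279.25&123|1234&5113.63\\
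11|12&-2.44&111|123&-66.76&11|1234&21.17&112|23456&34307.5\\
11|23&-1.17&111|234&-51.76&12|1234&238.26&123|23456&64042.7\\
12|12&-0.50&112|112&-69.53&112|123&85.46&1234|1234&116728.1\\
11|112&-22.50&&&112|234&59.72&1234|23456&1719882\\
&&&&123|123&234.38&&
\end{array}\]
\caption{The rational numbers $\kappa(P|Q)$, to within one unit of the last digit shown.}
\label{tab:kappa}
\end{table}

No value is zero, so we are done unless both signs occur for the same pair. Observe that $|I\cap S|=\max P$ if $\max P\geq2$, and $|I\cap S|\leq1$ otherwise. By the table, a negative type forces $|S|\leq4$, except that $|S|=5$ is possible if one side is $234$. A positive type forces $|S|\geq5$, except that $|S|=4$ is possible for $(1|1234)$ and $(11|1234)$. This leaves the following six pairs. Exponents denote repeated weights, and each type is listed with the number of cusps having it.
\[\begin{array}{l|c|l|r}
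\text{weights}&|S|&\text{cusps}&\sum\kappa_c\\\hline
6w=(4,2^2,1^4)&4&(12|112)+2\,(1|1234)&65.4\\
6w=(3^2,2,1^4)&4&(1|1234)+2\,(11|123)&22.1\\
6w=(2^4,1^4)&4&4\,(11|1234)+3\,(112|112)&-123.9\\
4w=(3,1^5)&5&(1|234)&-0.85\\
4w=(2,1^6)&5&(11|234)+(12|123)&4.2\\
4w=(1^8)&5&(111|234)+3\,(112|123)&204.6
\end{array}\]
None of these sums vanishes.
\end{proof}

\section{Failure of $D$-equivalence}\label{sec:D}
The stacky statement for $n=12$ is derived in \cite{HKM} from a criterion of Kawamata that requires $K$ or $-K$ to be big. We show instead that the number $K^d$ is itself a derived invariant. This needs no positivity, and it also works for the singular varieties. For stacks it is the familiar argument with the Serre functor. The singular varieties need not have a Serre functor, so we recover its numerical effect from the Euler form. For this we use three known results on a projective variety $X$.
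\begin{itemize}
\item[(A)] An object $E$ of $D^{\mathrm b}(\mathrm{Coh}\,X)$ is perfect if and only if, for every object $F$, one has $\mathrm{Hom}(E,F[i])=0$ for all but finitely many $i$ \cite[Proposition 1.11]{Orl06}.
\item[(B)] The category $\Perf(X)$ has a unique dg enhancement \cite{LO10}.
\item[(C)] Blanc's topological $K$-theory \cite{Bla16} of a proper $\C$-linear dg category carries a canonical integral Euler pairing, which extends the Euler pairing on $K_0$. For $\Perf(X)$ it is the topological $K$-theory of $X(\C)$, with the pairing $\chi(v,v')=p_*(v^\vee\otimes v')$, where $p$ is the map to a point \cite[Section 5, Lemma 5.2]{Per22}.
\end{itemize}

\begin{thm}\label{thm:D}
Let $X$ and $Y$ be projective varieties of dimension $d\geq2$ with finite quotient singularities, whose second rational cohomology is spanned by divisor classes. If they are stacky $D$-equivalent or $D$-equivalent, then $K_X^d=K_Y^d$.
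\end{thm}

\begin{proof}
It suffices to show that $K_X^d=k^2K_Y^d$ for some integer $k$. Together with the same statement for the inverse equivalence, this gives equality.

Suppose first that $\Phi$ is an equivalence for the associated stacks. It commutes with the Serre functors $\mathcal S=-\otimes\omega[d]$. Choose an even $l>0$ such that $lK_X$ and $lK_Y$ are Cartier. For an object $E$ on the stack of $X$, asymptotic Riemann-Roch applied to the direct image of $E^\vee\otimes E$ on $X$ gives
\[\chi(E,\mathcal S^{jl}E)=\rk(E)^2K_X^d\,\frac{(jl)^d}{d!}+O(j^{d-1}).\]
The same holds on $Y$. Comparing $\OO$ with $\Phi(\OO)$, we get $K_X^d=\rk(\Phi(\OO))^2K_Y^d$.

Now suppose that $X$ and $Y$ are $D$-equivalent. By (A), (B) and (C) there is an isomorphism $\Phi:K^0_{\mathrm{top}}(X)\to K^0_{\mathrm{top}}(Y)$ preserving the Euler pairings. We identify $K^0_{\mathrm{top}}(X)\otimes\Q$ with $H^{\mathrm{even}}(X,\Q)$ by the Chern character. Then $v\mapsto v^\vee$ acts by $(-1)^i$ on $H^{2i}$. As $X$ satisfies Poincar\'e duality over $\Q$, the functional $p_*$ is represented by a class $\tau=\sum\tau_i$ with $\tau_i\in H^{2i}(X,\Q)$. Thus
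\[\chi(v,v')=\int_Xv^\vee v'\tau.\]

We determine $\tau_0$ and $\tau_1$. Since $X$ has rational singularities, Riemann-Roch on a resolution gives, for every line bundle $L$,
\[\int_Xe^{jL}\tau=\chi(X,L^j)=\frac{L^d}{d!}j^d-\frac{K_X\cdot L^{d-1}}{2(d-1)!}j^{d-1}+O(j^{d-2}).\]
So $\tau_0=1$ and $(\tau_1+\frac12K_X)L^{d-1}=0$ for all $L$. By polarization, $(\tau_1+\frac12K_X)L^{d-2}D=0$ for all $D\in H^2(X,\Q)$. Poincar\'e duality and the hard Lefschetz theorem yield $\tau_1=-\frac12K_X$.

Since $\tau$ is invertible, $\chi$ is non-degenerate over $\Q$. So there is a unique operator $\sigma$ with $\chi(v',v)=(-1)^d\chi(v,\sigma v')$ for all $v,v'$. It is multiplication by $\tau^\vee/\tau=1+K_X+(\text{higher terms})$. Consequently
\[\chi\bigl(v,(\sigma-1)^dv\bigr)=\rk(v)^2K_X^d.\]
The left-hand side is preserved by $\Phi$. Taking $v=[\OO_X]$, we get $K_X^d=\rk(\Phi(v))^2K_Y^d$.
\end{proof}

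The varieties $\MK$ and $\MH$ are unirational and have rational singularities. Hence $H^2(\OO)=0$ for both, and their second cohomology is spanned by divisor classes. Together with Theorems \ref{thm:Keven} and \ref{thm:KDM}, Theorem \ref{thm:D} therefore proves Theorem \ref{main:even} (3) and completes the proof of Theorem \ref{main:DM}.

The numbers $\kappa_c$ take both signs, and for general weights we cannot exclude cancellation among them. This leaves the following problem.

\begin{que}\label{que:open}
For arbitrary weights and blocks, does $K$-equivalence or (stacky) $D$-equivalence of $\MK$ and $\MH$ imply $(\mathrm N)$?
\end{que}

\section{Comparison of the cohomology rings}\label{sec:coh}
In this section we consider the unordered case, with $n=2m\geq6$ and $r=m-1$. Let $M$ be $\MK$ or $\MH$, and let $E$ be its exceptional divisor $\Delta$ or $T$. Both $M$ and $E$ satisfy Poincar\'e duality over $\Q$.

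\subsection{The cohomology of the exceptional divisors}
We now present $Y^{\Ha}$ as $Y(P,P)$. For $2\leq j\leq m$, put $c_j=j$ if $E=\Delta$, and $c_j=1$ if $E=T$. The exceptional divisor of \eqref{eq:Y} is a complete simplicial toric variety. By \cite[Chapter 12]{CLS11}, its rational cohomology ring is
\[\Q[\eta,t]\Big/\Bigl(\prod_j(\eta+c_jt),\ \prod_j(\eta-c_jt)\Bigr),\]
and $\iota$ acts by $t\mapsto-t$. Put $y=-t^2$ and write $\prod_j(\eta+c_jt)=F_0(\eta,y)+tF_1(\eta,y)$. Taking invariants, we find
\begin{equation}\label{eq:HE}
H^*(E,\Q)=\Q[\eta,y]/(F_0,\ yF_1).
\end{equation}
If $\eta$ has degree $1$ and $y$ has degree $2$, this is a complete intersection with relations of degrees $r$ and $r+1$. In particular, $\Delta$ and $T$ have the same Betti numbers.

\begin{prop}\label{prop:HE}
If $n\geq10$, then the $\C$-algebras $H^*(\Delta,\C)$ and $H^*(T,\C)$ are not isomorphic.
\end{prop}

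\begin{proof}
We have $r\geq4$. An isomorphism of the algebras \eqref{eq:HE} is induced by a substitution $\eta\mapsto\alpha\eta$, $y\mapsto\beta y+\beta'\eta^2$ with $\alpha\beta\neq0$. It matches the relations $F_0$ up to a scalar, and the relations $yF_1$ up to a non-zero scalar and a multiple of $\eta F_0$. So the algebra determines the rational function
\[\rho(y)=yF_1(1,y)/F_0(1,y)\]
up to affine transformations of the source and the target. It therefore determines the residues of $\rho$ at its finite poles up to a common factor. We show that the ratio of the largest to the smallest absolute value of these residues is greater for $\Delta$ than for $T$.

For $y>0$ let $\Theta(y)=\sum_j\arctan(c_j\sqrt y)$, the argument of $\prod_j(1+ic_j\sqrt y)$. Then $\rho(y)=\sqrt y\tan\Theta(y)$. The function $\Theta$ increases from $0$ to $r\pi/2$, and $F_0(1,y)$ has degree $\lfloor r/2\rfloor\geq2$. So the finite poles of $\rho$ are the solutions of $\Theta(y)=(k-\frac12)\pi$ for $1\leq k\leq\lfloor r/2\rfloor$. They are simple, with residues $-\sqrt y/\Theta'(y)$.

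For $T$ we have $\Theta_T(y)=r\arctan\sqrt y$. The residue at the $k$-th pole $y_k$ is $-\frac2ry_k(1+y_k)$, whose absolute value increases with $k$. For $\Delta$ we have $\Theta_\Delta=\Theta_T\circ f$, where
\[f(y)=\tan^2\Bigl(\frac1r\sum_{j=2}^m\arctan(j\sqrt y)\Bigr).\]
Hence the $k$-th residue for $\Delta$ is the $k$-th residue for $T$ multiplied by
\begin{equation}\label{eq:factor}
\sqrt{\frac y{f(y)}}\cdot\frac1{f'(y)}\qquad\text{at }y=f^{-1}(y_k).
\end{equation}
It suffices to show that this positive factor is strictly increasing in $y$. Since $f(0)=0$, this follows once we know that $f$ is strictly concave.

The function $\arctan$ maps the open first quadrant conformally onto the convex half-strip $\{0<\mathrm{Re}\,z<\pi/2,\ \mathrm{Im}\,z>0\}$. So $f$ extends holomorphically to $\C\setminus(-\infty,0]$, is real on the positive axis, and maps the upper half-plane into itself. By Nevanlinna's representation \cite[Chapter II]{Don74}, there is a non-negative measure $\mu$ on $(-\infty,0]$ with
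\[f(y)=\alpha_0+\alpha_1y+\int\Bigl(\frac1{x-y}-\frac x{1+x^2}\Bigr)\mathrm d\mu(x).\]
Thus $f''(y)=2\int(x-y)^{-3}\mathrm d\mu(x)<0$ for $y>0$, unless $f$ is linear. But $f(y)/y$ tends to the square of the arithmetic mean of $2,\dots,m$ as $y\to0$, and to the square of their harmonic mean as $y\to\infty$. These limits differ, so $f$ is not linear.
\end{proof}

\subsection{The cohomology rings of $\MK$ and $\MH$}

\begin{thm}\label{thm:coh}
The spaces $\MK$ and $\MH$ have the same Betti numbers. Their cohomology algebras are not isomorphic over $\Q$ for any even $n\geq6$, and not isomorphic over $\C$ for any even $n\geq10$.
\end{thm}

\begin{proof}
The open set $U=M\setminus E$ is the same for both spaces, and the cohomology of $M$ and of $E$ is pure. So the first claim follows from \eqref{eq:HE} and the additivity of the virtual Poincar\'e polynomial.

Let $A=H^*(M)$, with coefficients in $\Q$ or $\C$. Let $h$ be the pullback of an ample class on $\MG$, and put $\varepsilon=[E]$. The class group of $U$ has rank one and $H^2(M)$ is spanned by divisors, so $h,\varepsilon$ is a basis of $H^2(M)$. We have $h\varepsilon=0$, $h^d\neq0$ and $\varepsilon^d\neq0$. As $d\geq3$, the classes $h^2$ and $\varepsilon^2$ are linearly independent. So if two non-zero elements of $H^2(M)$ have product zero, then one is a multiple of $h$ and the other is a multiple of $\varepsilon$. An isomorphism $\psi:H^*(\MK)\to H^*(\MH)$ must therefore preserve or interchange these two lines.

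We next identify the quotients of $A$ by the annihilators of $\varepsilon$ and $h$. The restriction $A\to H^*(E)$ is surjective. Indeed, $\eta$ is a multiple of $\varepsilon|_E$. Also, $y$ is a multiple of the restriction of the class in $H^4(M)$ induced by a generator of $H^4(B\PGL_2(\C),\Q)$. For $\MH$ this class is defined on $\MK_{\ord}$ and is $\Sigma$-invariant. By Poincar\'e duality on $M$ and $E$ we obtain
\[A/\Ann(\varepsilon)\cong H^*(E).\]

Now choose a divisor $Z\subset\MG$ which represents a multiple of $h$ and avoids the cusp. A class $a\in A$ satisfies $ah=0$ if and only if $\int_Zaa'=0$ for all $a'\in A$. So $A/\Ann(h)$ depends only on $Z\subset U$ and on the image of $A\to H^*(U)$. As for smooth compactifications, Poincar\'e duality and purity show that this image is $\bigoplus_iW_iH^i(U)$. Hence $A/\Ann(h)$ is the same algebra $A_0$ for $\MK$ and for $\MH$.

If $\psi$ preserves the two lines, then $H^*(\Delta)\cong H^*(T)$. If it interchanges them, then $H^*(\Delta)\cong A_0\cong H^*(T)$. For $n\geq10$ this contradicts Proposition \ref{prop:HE}.

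It remains to treat $n=6,8$ over $\Q$. Here $\psi$ would give
\begin{equation}\label{eq:powers}
\Delta^d/h^d\equiv(T^d/h^d)^{\pm1}\pmod{(\Q^\times)^d}.
\end{equation}
For $n=6$ we have $\MG=\P(1,2,3,5)$ \cite{Igu60}, so we may take $h^3=1/30$. By \eqref{eq:six} the two ratios are $3/2$ and $5/6$, and \eqref{eq:powers} fails at the prime $5$.

For $n=8$, the invariant ring of binary octics is free of rank $5$ over a polynomial ring with generators of degrees $2,\dots,7$ \cite{Shi67}. So we may take $h^5=5/7!$. By \eqref{eq:self} we have $T^5=1/192$ and $\Delta^5=J_4/2=13/420$. The two ratios are $156/5$ and $21/4$, and \eqref{eq:powers} fails at the prime $13$.
\end{proof}

\end{document}
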